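\documentclass[]{amsart}

\def\br{\mathbb{R}}
\def\bc{\mathbb{C}}
\def\h{\mathcal{H}}
\def\e{\mathcal{E}}
\def\J{\mathcal{J}}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\sumj}{\sum_{j=1}^{\infty}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\trh}{{\rm T}(\mathcal{H})}
\newcommand{\kh}{{\rm K}(\mathcal{H})}
\newcommand{\hsh}{{\rm C^2}(\mathcal{H})}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\real}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral gap of completely positive maps]{Central states and the spectral gap of normal completely positive maps on $\bh$}
\author{Claude}
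\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_j$ be operators on a Hilbert space $\h$ such that $\sum a_j^*a_j$ and $\sum a_ja_j^*$ converge weak* to $1$, and let $\Phi$ be the map $x\mapsto\sum a_j^*xa_j$ on the Hilbert--Schmidt class. We prove that $\Phi-1$ is not invertible if and only if some state $\rho$ on $\bh$ satisfies $\rho(\sum a_jb_j)=\rho(\sum b_ja_j)$ for all sequences $(b_j)$ that are bounded both as rows and as columns. This solves a problem of Magajna. It is a special case of an exact formula for the spectral gap of $\Phi$ in terms of states. If no such state exists, then every operator on $\h$ has the form $\sum(a_jb_j-b_ja_j)$, with a bound of optimal order on $(b_j)$. We also extend the criterion to other ideals, and for norm convergent series we determine all fully symmetric ideals on which invertibility holds.
\end{abstract}

\maketitle

\section{Introduction and notation}

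Let $\h$ be a separable infinite dimensional Hilbert space. A normal completely positive map on $\bh$ that preserves the identity and the trace can be written as
\begin{equation}\label{1}\Psi_a(x)=\sumj a_j^*xa_j,\qquad\mbox{where}\quad\sumj a_j^*a_j=1=\sumj a_ja_j^*\end{equation}
in the weak* topology. We call such a sequence $a=(a_j)$ \emph{bistochastic} and write $A$ for the unital C$^*$-algebra that it generates. The map $\Psi_a$ restricts to a contraction $\Phi_a$ of the Hilbert--Schmidt class $\hsh$. Whether $1$ lies in the spectrum of $\Phi_a$ is a question of amenability, as in the work of Kesten \cite{Ke} on random walks and of Connes \cite{C} and Haagerup \cite{Ha} on injectivity. It also bears on fixed points: Magajna \cite{M} used the inverse of $\Phi_a-1$ to construct fixed points of $\Psi_a$ outside the commutant $A'$, and so answered a question from \cite{AGG}.

Let $\e$ be the space of sequences $b=(b_j)$ in $\bh$ for which $\sum b_j^*b_j$ and $\sum b_jb_j^*$ converge weak*. For $a,b\in\e$ put
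$$b^*=(b_j^*),\qquad a\cdot b=\sumj a_jb_j,\qquad [a,b]=a\cdot b-b\cdot a.$$
These series converge strongly, and $\e$ is a Banach space with the norm
$$\|b\|=\max\{\|b^*\cdot b\|,\|b\cdot b^*\|\}^{1/2}.$$
Operators multiply sequences termwise. We say that a state $\rho$ on $\bh$ is \emph{$a$-central} if
\begin{equation}\label{2}\rho([a,b])=0\quad\mbox{for all }b\in\e.\end{equation}
Requiring (\ref{2}) only for finitely supported $b$ means that $\rho$ is a \emph{hypertrace} for $A$, that is, $\rho(xy)=\rho(yx)$ for $x\in A$ and $y\in\bh$. The restrictions of hypertraces to $A$ are the amenable traces.

The main theorem of \cite{M}, Theorem 2.3 there, gives one necessary and one sufficient condition for $\Phi_a-1$ to be noninvertible. It is necessary that an $a$-central state exists. It is sufficient that there is a hypertrace $\rho$ for $A$ with
\begin{equation}\label{3}\sumj\rho(a_j^*a_j)=1.\end{equation}
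If one of the series $\sum a_j^*a_j$, $\sum a_ja_j^*$ converges in norm, both conditions say that $A$ has an amenable trace. In general the sufficient condition is not necessary, and the answer is not determined by $A$ (Example \ref{ex1}). The Problem in \cite[Section 2]{M} asks whether the necessary condition is always sufficient. It is answered there only when the column $(xa_j)_j$ is of trace class for a dense set of $x$ in the trace class $\trh$.

In Section 2 we show that the answer is affirmative for every $a$. More precisely, the \emph{spectral gap}
$$\gamma(a)=\inf\{\real\inner{x-\Phi_a(x)}{x}:\ \|x\|_2=1\},$$
which is positive exactly when $\Phi_a-1$ is invertible, can be computed from the error in (\ref{2}):
\begin{equation}\label{4}
\gamma(a)=\min_{\rho}\ \frac1\pi\int_0^1\ \sup_{b\in\e}\frac{|\rho([a,b])|^2}{\rho\big(t\,b^*\cdot b+(1-t)\,b\cdot b^*\big)}\,\sqrt{t(1-t)}\,dt .
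\end{equation}
The minimum is over all states on $\bh$, and here and below $0/0=0$. We also find the best possible estimates of $\gamma(a)$ in terms of the single value $t=1/2$.

The proof in \cite{M} approximates a hypertrace by normal states and applies the Powers--St\o rmer inequality to each $a_j$, with (\ref{3}) controlling the tail of the sequence. We argue on the dual side. A spectral gap provides, for each normal state, a test sequence $b$ that violates (\ref{2}) by a definite amount. We show that one sequence works for all normal states at once, because the quadratic denominator in (\ref{4}) supplies the compactness needed for a separation argument. The outcome is an operator inequality, and to this every state can be applied.

The quantities in (\ref{4}) have a history. For normal states the integral is a multiple of the skew information of Wigner and Yanase \cite{WY}, and integral representations of this kind are studied by Hansen \cite{H}. The use of suprema of quadratic expressions comes from Pusz and Woronowicz \cite{PW} and Kosaki \cite{Ko}. Pisier \cite{P1}, \cite{P2} described the norm of $\Phi_a$ by interpolation between rows and columns. What we add is the passage between normal and arbitrary states for infinite sequences (Lemma \ref{key} and Theorem \ref{th1}).

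In Section 3 we prove a stronger converse. If $\Phi_a-1$ is invertible, then every $y\in\bh$ equals $[a,b]$ for some $b\in\e$, so that no nonzero linear functional satisfies (\ref{2}). One can take $\|b\|\leq11\|y\|/\gamma(a)$. The order $1/\gamma(a)$ is optimal, but we do not determine the best numerical constant. The theorem is proved for two sequences and therefore describes the spectrum of $\Phi_a$ on the whole unit circle. It may be compared with Pop's theorem on sums of commutators in C$^*$-algebras without traces \cite{Po}, and with the characterization of amenability by Block and Weinberger \cite{BW}. In Section 4 we replace $\hsh$ by other ideals and return to fixed points.

\section{Central states and the spectral gap of $\Phi_a$}

For $a,c\in\e$ and $z\in\hsh$ put
$$\Phi_{a,c}(z)=\sumj a_j^*zc_j,\qquad D_{a,c}(z)=\sumj\|a_jz-zc_j\|_2^2 .$$
For bistochastic $a$ and $c$ let $\gamma(a,c)=\frac12\inf\{D_{a,c}(z):\|z\|_2=1\}$. We omit $c$ from the notation when $c=a$. The normal states on $\bh$ are the functionals $\rho_x(y)=\tr(yx^2)$, where $x\in\hsh$ is a positive unit vector. The first proposition is a variant of \cite[Proposition 2.1]{M}.

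\begin{pr}\label{pr1} Let $a$ and $c$ be bistochastic and $z\in\hsh$.

(i) $\Phi_{a,c}$ is a contraction on $\hsh$, and
$$D_{a,c}(z)=D_{a^*,c^*}(z)=2\real\inner{z-\Phi_{a,c}(z)}{z}.$$

(ii) $\Phi_{a,c}-1$ is invertible if and only if $\gamma(a,c)>0$.

(iii) $D_a(|z^*|)+D_c(|z|)\leq2D_{a,c}(z)$. In particular, the infimum defining $\gamma(a)$ may be taken over positive $z$, and $0\leq\gamma(a)\leq1$.
\end{pr}

\begin{proof} (i) The maps $Lz=(a_jz)$ and $Rz=(zc_j)$ are isometries from $\hsh$ to $\ell^2(\hsh)$. We have $\Phi_{a,c}=L^*R$, $\Phi_{a^*,c^*}=R^*L$ and $D_{a,c}(z)=\|Lz-Rz\|^2$.

(ii) A contraction $T$ on a Hilbert space satisfies $\|z-Tz\|^2\leq2\real\inner{z-Tz}{z}$. So $1-T$ is not bounded below unless $\real(1-T)\geq\delta$ for some $\delta>0$. In the latter case $1-T$ and its adjoint are both bounded below.

(iii) Let $z=v|z|$ be the polar decomposition, so that $z=|z^*|^{1/2}v|z|^{1/2}$. With $\alpha_j=|z^*|^{1/2}a_j|z^*|^{1/2}$ and $\beta_j=|z|^{1/2}c_j|z|^{1/2}$ we have
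$$2|\tr(z^*a_j^*zc_j)|=2|\tr(v^*\alpha_j^*v\beta_j)|\leq\|\alpha_j\|_2^2+\|\beta_j\|_2^2 .$$
Summation gives
\begin{equation}\label{20}2|\inner{\Phi_{a,c}(z)}{z}|\leq\inner{\Phi_a(|z^*|)}{|z^*|}+\inner{\Phi_c(|z|)}{|z|},\end{equation}
and we apply (i).
\end{proof}

Now fix any $a\in\e$. For $0<t<1$ and $b\in\e$ consider the selfadjoint operator
$$G_t(b)=2\real[a,b]-t\,b^*\cdot b-(1-t)\,b\cdot b^* .$$
Completing squares, with $e=a^*-tb$ and $f=a^*+(1-t)b$, we get
\begin{equation}\label{21}G_t(b)=\frac{a\cdot a^*-e^*\cdot e}{t}+\frac{a^*\cdot a-f\cdot f^*}{1-t}\leq\frac{\|a\|^2}{t(1-t)} .\end{equation}
In particular $G_t$ is concave for the operator order. For a state $\rho$ on $\bh$ define
$$I_t(\rho)=\sup_{b\in\e}\rho(G_t(b)),\qquad I(\rho)=\frac2\pi\int_0^1I_t(\rho)\sqrt{t(1-t)}\,dt .$$
Optimizing over the scalar multiples of $b$ shows that $I_t(\rho)$ is the supremum in (\ref{4}).

\begin{pr}\label{pr2} (i) $I(\rho)\geq0$, with equality if and only if $\rho$ is $a$-central.

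(ii) On the state space, $I$ is a uniform limit of finite sums $\sum_i\mu_iI_{t_i}$ with $\mu_i>0$. It is bounded, convex and weak* lower semicontinuous.

(iii) Every normal state $\rho_x$ satisfies $I(\rho_x)=D_a(x)\leq\frac12I_{1/2}(\rho_x)$.
\end{pr}

\begin{proof} (i) For each $t$ the number $I_t(\rho)\geq0$ vanishes exactly when (\ref{2}) holds.

(ii) The functions $t\mapsto I_t(\rho)$ are suprema of affine functions, hence convex. By (\ref{21}) they are locally bounded uniformly in $\rho$, so they are equicontinuous on compact subintervals of $(0,1)$. The integrand is at most $\|a\|^2(t(1-t))^{-1/2}$. Hence we may cut off the ends of the interval and pass to Riemann sums, uniformly in $\rho$. Each $I_t$ is a supremum of weak* continuous affine functions of $\rho$, and the remaining claims follow.

(iii) Let $(\xi_m)$ be an orthonormal basis with $x\xi_m=x_m\xi_m$. Write $y^{mn}=\inner{y\xi_n}{\xi_m}$ for $y\in\bh$, and $p_{mn}=\sum_j|a_j^{mn}|^2$. Then
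$$\rho_x(G_t(b))=\sum_{j,m,n}\Big(2(x_m^2-x_n^2)\real(a_j^{mn}b_j^{nm})-(tx_m^2+(1-t)x_n^2)|b_j^{nm}|^2\Big),$$
and the series converges absolutely by the Cauchy--Schwarz inequality. Any finitely supported array $(b_j^{nm})$ defines an element of $\e$, so we may maximize term by term:
\begin{equation}\label{22}I_t(\rho_x)=\sum_{m,n}p_{mn}\frac{(x_m^2-x_n^2)^2}{tx_m^2+(1-t)x_n^2}.\end{equation}
On the other hand $D_a(x)=\sum p_{mn}(x_m-x_n)^2$. The equality in (iii) now follows from the elementary integral
$$\frac2\pi\int_0^1\frac{\sqrt{t(1-t)}}{tr^2+(1-t)s^2}\,dt=\frac1{(r+s)^2}\qquad(r,s\geq0,\ r+s>0),$$
and the inequality follows from $r^2+s^2\leq(r+s)^2$.
\end{proof}

We give $\e$ also the topology of termwise convergence in the weak operator topology. For each $\xi\in\h$ the functions $b\mapsto\sum\|b_j\xi\|^2$ and $b\mapsto\sum\|b_j^*\xi\|^2$ are lower semicontinuous in this topology. By Tychonoff's theorem the closed balls of $\e$ are therefore compact. The next lemma is the main step.

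\begin{lemma}\label{key} Let $t_1,\ldots,t_n\in(0,1)$ and $\mu_1,\ldots,\mu_n>0$. Suppose that a selfadjoint $g\in\bh$ satisfies $\varphi(g)\leq\sum_i\mu_iI_{t_i}(\varphi)$ for every normal state $\varphi$. Then there are $b^{(1)},\ldots,b^{(n)}\in\e$ such that
\begin{equation}\label{23}g\leq\sum_{i=1}^n\mu_iG_{t_i}(b^{(i)}).\end{equation}
Consequently $\rho(g)\leq\sum_i\mu_iI_{t_i}(\rho)$ for every state $\rho$.
\end{lemma}

\begin{proof} Let $\mathcal C$ be the set of selfadjoint operators dominated by some sum as in (\ref{23}). It is convex because each $G_t$ is concave, and it contains all negative operators because $G_t(0)=0$.

We claim that $\mathcal C$ is weak* closed. By the Krein--\v Smulian theorem it is enough to consider a net $y_\nu\in\mathcal C$ with $\|y_\nu\|\leq M$ that converges weak* to some $y$. Choose $b_\nu^{(i)}$ with $y_\nu\leq\sum_i\mu_iG_{t_i}(b_\nu^{(i)})$, and let $e_\nu^{(i)}$, $f_\nu^{(i)}$ be the corresponding sequences in (\ref{21}). Then
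$$\sum_i\mu_i\left(\frac{e_\nu^{(i)*}\cdot e_\nu^{(i)}}{t_i}+\frac{f_\nu^{(i)}\cdot f_\nu^{(i)*}}{1-t_i}\right)\leq M+\sum_i\frac{\mu_i\|a\|^2}{t_i(1-t_i)} .$$
All the terms on the left are positive. Those with $e$ bound the $b_\nu^{(i)}$ as columns, and those with $f$ bound them as rows. So, after passing to a subnet, each $b_\nu^{(i)}$ converges termwise to some $b^{(i)}\in\e$. By (\ref{21}) the function $b\mapsto\inner{G_t(b)\xi}{\xi}$ is upper semicontinuous for every $\xi\in\h$. Hence
$$\inner{y\xi}{\xi}\leq\limsup_\nu\sum_i\mu_i\inner{G_{t_i}(b_\nu^{(i)})\xi}{\xi}\leq\sum_i\mu_i\inner{G_{t_i}(b^{(i)})\xi}{\xi},$$
and $y\in\mathcal C$. This proves the claim.

If $g\notin\mathcal C$, there is a selfadjoint normal functional $\varphi$ with $\sup\varphi(\mathcal C)<\varphi(g)$. It is nonzero and bounded above on the negative operators, so it is positive and may be taken to be a state. But then $\sup\varphi(\mathcal C)=\sum_i\mu_iI_{t_i}(\varphi)$, contrary to the hypothesis.
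\end{proof}

\begin{theorem}\label{th1} Let $a\in\e$. For every state $\rho$ on $\bh$ there is a net of positive unit vectors $x_\nu\in\hsh$ such that
\begin{equation}\label{24}\rho_{x_\nu}\to\rho\ \mbox{ weak*}\qquad\mbox{and}\qquad\sumj\|a_jx_\nu-x_\nu a_j\|_2^2\to I(\rho).\end{equation}

If $a$ is bistochastic, then $\gamma(a)=\frac12\min_\rho I(\rho)$, which is the formula (\ref{4}). In particular, $\Phi_a-1$ is not invertible if and only if there exists an $a$-central state.
\end{theorem}

\begin{proof} We first show that if a selfadjoint $g$ satisfies $\varphi(g)\leq I(\varphi)$ for all normal states $\varphi$, then $\rho(g)\leq I(\rho)$. Given $\varepsilon>0$, choose a finite sum $J=\sum\mu_iI_{t_i}$ with $|I-J|\leq\varepsilon$. Lemma \ref{key}, applied to $g-\varepsilon$, gives $\rho(g)-\varepsilon\leq J(\rho)\leq I(\rho)+\varepsilon$, which suffices.

Let $S$ be the convex set of pairs $(\varphi,s)$, where $\varphi$ is a normal state and $s\geq I(\varphi)$. Suppose that $(\rho,I(\rho))$ is not in the weak* closure of $S$. Then there are a selfadjoint $g\in\bh$ and $\tau,\alpha\in\br$ such that
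$$\varphi(g)-\tau s\leq\alpha<\rho(g)-\tau I(\rho)\quad\mbox{for all }(\varphi,s)\in S.$$
Replacing $g$ by $g-\alpha$, we may assume that $\alpha=0$. Letting $s\to\infty$ shows that $\tau\geq0$. If $\tau=0$, then $g\leq0$ and $\rho(g)>0$, which is impossible. If $\tau>0$, then $g/\tau$ contradicts the first paragraph. Hence some net $(\rho_{x_\nu},s_\nu)$ in $S$ converges to $(\rho,I(\rho))$. Since $I(\rho_{x_\nu})\leq s_\nu$ and $I$ is lower semicontinuous, $I(\rho_{x_\nu})\to I(\rho)$. By Proposition \ref{pr2}(iii) this is (\ref{24}).

By lower semicontinuity $I$ attains its minimum on the state space. By (\ref{24}) the minimum equals the infimum of $D_a(x)$ over positive unit vectors $x$. For bistochastic $a$ this infimum is $2\gamma(a)$, by Proposition \ref{pr1}(iii). The last assertion follows from Propositions \ref{pr1}(ii) and \ref{pr2}(i).
\end{proof}

A simpler measure of the failure of (\ref{2}) is
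$$\kappa(a)=\frac14\min_\rho I_{1/2}(\rho)=\min_\rho\ \sup_{b\in\e}\frac{|\rho([a,b])|^2}{2\rho(b^*\cdot b+b\cdot b^*)} .$$

\begin{co}\label{co1} As $a$ runs over the bistochastic sequences, the pairs $(\gamma(a),\kappa(a))$ form a dense subset of
$$\{(\gamma,\kappa):\ 0\leq\gamma\leq1,\ \ \gamma\leq\kappa\leq\gamma(2-\gamma)\}.$$
\end{co}

\begin{proof} By Proposition \ref{pr2}(iii), $I_{1/2}\geq4\gamma(a)$ on normal states. By Lemma \ref{key} the same holds on all states, so $\kappa(a)\geq\gamma(a)$. The matrix $(p_{mn})$ in (\ref{22}) is now doubly stochastic, and the Cauchy--Schwarz inequality gives
$$\frac14I_{1/2}(\rho_x)=1-\sum p_{mn}\frac{2x_m^2x_n^2}{x_m^2+x_n^2}\leq1-\Big(\sum p_{mn}x_mx_n\Big)^2=1-\inner{\Phi_a(x)}{x}^2 .$$
Hence $\kappa(a)\leq1-(1-\gamma(a))^2$.

To prove density, fix integers $1\leq r<q$ and put $\theta=(q-r)/(q+r)$. On an orthonormal basis $(\xi_k)_{k\geq0}$ define isometries by
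$$v_i\xi_k=\xi_{rk+i}\quad(0\leq i<r),\qquad w_j\xi_k=\xi_{qk+j}\quad(0\leq j<q).$$
The finite family $u=((q+r)^{-1/2}v_i^*w_j)_{i,j}$ satisfies $u^*\cdot u=q/(q+r)$ and $u\cdot u^*=r/(q+r)$. So the concatenations $a=(u,u^*)$ and $b=(u^*,-u)$ are bistochastic, and $[a,b]=-2\theta$. Thus $\kappa(a)\geq\theta^2$. Let $x$ be diagonal, with $x_k=(k+1)^{-1/2}$ for $k<N$ and $x_k=0$ otherwise. As $N\to\infty$, we have $\|x\|_2^2\sim\log N$ and
$$\inner{\Phi_a(x)}{x}=\frac2{q+r}\sum_{l<rN}x_{\lfloor l/r\rfloor}x_{\lfloor l/q\rfloor}\sim\frac{2\sqrt{qr}}{q+r}\log N=\sqrt{1-\theta^2}\,\log N .$$
Therefore $1-(1-\gamma(a))^2\leq\theta^2\leq\kappa(a)$, and equality holds throughout. These examples are dense in the arc $\kappa=\gamma(2-\gamma)$. Replacing $a$ by $(\sqrt{1-s},\sqrt s\,a)$, where $0\leq s\leq1$, multiplies both $\gamma(a)$ and $\kappa(a)$ by $s$. The segments from the origin to the arc fill the region.
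\end{proof}

The following example shows that the criterion in Theorem \ref{th1} cannot be expressed in terms of $A$ alone.

\begin{ex}\label{ex1} Let $\h$ be the $\ell^2$ space of the vertices of an infinite connected $d$-regular graph, with matrix units $e_{mn}$. Let $a$ consist of the operators $d^{-1/2}e_{mn}$ for all ordered pairs of adjacent vertices. Then $a$ is bistochastic and $A=\kh+\bc1$, where $\kh$ is the ideal of compact operators. The hypertraces for $A$ are the states that vanish on $\kh$. So $A$ has an amenable trace, and no hypertrace satisfies (\ref{3}). The map $\Phi_a$ is the projection onto the diagonal followed by the operator of the simple random walk. For the Cayley graph of $\mathbb Z$ its spectrum contains $1$. For the Cayley graph of the free group on two generators its norm is $\sqrt3/2$ \cite{Ke}.
\end{ex}

\begin{re} Suppose only that $a^*\cdot a\leq1$ and $a\cdot a^*\leq1$. Then $\Phi_a$ is still a contraction and (\ref{20}) still holds. For positive unit vectors $x$,
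$$2\inner{x-\Phi_a(x)}{x}=D_a(x)+\rho_x(2-a^*\cdot a-a\cdot a^*).$$
By (\ref{24}) the infimum of this expression is the minimum over all states of $I(\rho)+\rho(2-a^*\cdot a-a\cdot a^*)$. Hence $\Phi_a-1$ is not invertible if and only if there is an $a$-central state with $\rho(a^*\cdot a)=1$.
\end{re}

\section{On sums of commutators}

In this section $a$ and $c$ are bistochastic, and $\partial:\e\to\bh$ is the map
$$\partial(b)=a\cdot b-b\cdot c=\sumj(a_jb_j-b_jc_j).$$
Let $h(a,c)$ be the supremum of all $r\geq0$ such that every $y\in\bh$ with $\|y\|\leq r$ equals $\partial(b)$ for some $b$ with $\|b\|\leq1$.

\begin{theorem}\label{th2} For all bistochastic $a$ and $c$,
$$\frac{\gamma(a,c)}{11}\leq h(a,c)\leq4\sqrt{\gamma(a,c)} .$$
Consequently $\Phi_{a,c}-1$ is invertible if and only if $\partial$ is surjective.
\end{theorem}

\begin{proof} Put $\gamma=\gamma(a,c)$. For $\xi,\eta\in\h$ the series
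$$\inner{\partial(b)\xi}{\eta}=\sumj\big(\inner{b_j\xi}{a_j^*\eta}-\inner{c_j\xi}{b_j^*\eta}\big)$$
converges uniformly on the unit ball of $\e$. So the image of this ball under $\partial$ is weak* compact, as well as absolutely convex. By the bipolar theorem, $h(a,c)$ is the infimum of $\|\omega\circ\partial\|$ over the normal functionals $\omega$ of norm one. By polar decomposition these are the functionals
$$\omega(y)=\inner{yx}{vx},$$
where $x\in\hsh$ is a positive unit vector and $v$ is a partial isometry with $v^*vx=x$. Fix such an $\omega$ and put $\varepsilon=\|\omega\circ\partial\|$.

With $z=vx$ we have $|z|=x$ and
$$\omega(\partial(b))=\sumj\big(\inner{b_jx}{a_j^*z-zc_j^*}+\inner{xc_j-c_jx}{b_j^*z}\big).$$
Proposition \ref{pr1} gives
$$\varepsilon\leq D_{a^*,c^*}(z)^{1/2}+D_c(x)^{1/2}\leq(1+\sqrt2)D_{a,c}(z)^{1/2}.$$
Since $z$ can be any unit vector in $\hsh$, we get $h(a,c)\leq(2+\sqrt2)\sqrt\gamma$.

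For the lower bound we must show that $\gamma\leq11\varepsilon$. Put $\rho=\rho_x$ and $d=av-vc\in\e$. Testing $\omega\circ\partial$ on the sequence $a^*v$, we obtain
\begin{equation}\label{31}\rho(d^*\cdot d)\leq2-2\real\sumj\inner{vc_jx}{a_jvx}=2\real\omega(\partial(a^*v))\leq2\varepsilon .\end{equation}
Next we test on $ve$, for an arbitrary $e\in\e$. Here $\omega((ve)\cdot c)=\rho(e\cdot c)$, while
$$2|\omega(a\cdot(ve))|\leq\sumj\big(\|ve_jx\|_2^2+\|a_j^*vx\|_2^2\big)\leq\rho(e^*\cdot e)+1 .$$
Therefore
\begin{equation}\label{32}\rho\big(2\real(e\cdot c)-1-e^*\cdot e\big)\leq2\varepsilon\|e\|\qquad(e\in\e).\end{equation}

We choose $e$ by means of Lemma \ref{key}, with $G_t$ and $I_t$ now formed from $c$. For a positive unit vector $w\in\hsh$ we have $a_jvw-vwc_j=d_jw+v(c_jw-wc_j)$, so that
$$2\gamma\,\rho_w(v^*v)\leq D_{a,c}(vw)\leq2\rho_w(d^*\cdot d)+2D_c(w).$$
Thus $g=\gamma v^*v-d^*\cdot d$ satisfies $\rho_w(g)\leq D_c(w)\leq\frac12I_{1/2}(\rho_w)$ for all normal states $\rho_w$. By Lemma \ref{key} and (\ref{21}) there are $e,f\in\e$ with
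$$e+f=2c^*\qquad\mbox{and}\qquad g\leq2-e^*\cdot e-f\cdot f^* .$$
Since $\|d\|\leq2$, we have $g\geq-4$. Hence $e^*\cdot e+f\cdot f^*\leq6$, and so $\|e\|\leq2+\sqrt6$. Moreover, since $2\real(e\cdot c)\leq1+e\cdot e^*$,
$$f\cdot f^*=4-4\real(e\cdot c)+e\cdot e^*\geq3-2\real(e\cdot c).$$
It follows that $g\leq2\real(e\cdot c)-1-e^*\cdot e$. Now (\ref{31}), (\ref{32}) and $\rho(v^*v)=1$ give
$$\gamma-2\varepsilon\leq\rho(g)\leq2(2+\sqrt6)\varepsilon,$$
whence $\gamma\leq(6+2\sqrt6)\varepsilon\leq11\varepsilon$.

By the open mapping theorem $\partial$ is surjective if and only if $h(a,c)>0$. So the last assertion follows from Proposition \ref{pr1}(ii).
\end{proof}

\begin{co}\label{co2} For a bistochastic $a$ the following are equivalent:

(i) $\Phi_a-1$ is invertible;

(ii) every $y\in\bh$ has the form $\sumj(a_jb_j-b_ja_j)$ with $b\in\e$;

(iii) the identity operator has this form;

(iv) there is no $a$-central state.

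\noindent In this case $b$ in (ii) can be chosen with $\|b\|\leq11\|y\|/\gamma(a)$. More generally, for $|\lambda|=1$ the operator $\Phi_a-\lambda$ is invertible if and only if every $y\in\bh$ has the form $\sumj(\lambda a_jb_j-b_ja_j)$ with $b\in\e$.
\end{co}

\begin{proof} Theorem \ref{th2} with $c=a$ gives (i)$\Rightarrow$(ii), and it gives the estimate because the image of the unit ball under $\partial$ is closed. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(i) is contained in Theorem \ref{th1}. For the last statement take $c=\overline{\lambda}a$.
\end{proof}

The order $1/\gamma(a)$ cannot be improved, even for finite sequences and $y=1$.

\begin{ex}\label{ex2} The proof of Corollary \ref{co1} provides a finite bistochastic sequence $a^0$ on a space $\h_0$ with $\gamma_0=\gamma(a^0)\geq0.95$. On $\h=\bc^N\otimes\h_0$ let $a$ be the bistochastic sequence consisting of
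$$(2N)^{-1/2}e_{kl}\otimes1\quad(1\leq k,l\leq N),\qquad2^{-1/2}(1-e_{11})\otimes1,\qquad2^{-1/2}e_{11}\otimes a_j^0 .$$
For $x=[x_{kl}]\in\hsh$ let $1\otimes x_0$ be the orthogonal projection of $x$ onto $1\otimes{\rm C^2}(\h_0)$, and let $x'=x-1\otimes x_0$. The first group of operators contributes $\|x'\|_2^2$ to $D_a(x)$. The last group contributes at least $\frac12D_{a^0}(x_{11})\geq\gamma_0\|x_{11}\|_2^2$. Since $\|x_0\|_2\leq\|x_{11}\|_2+\|x'\|_2$,
$$\|x\|_2^2=\|x'\|_2^2+N\|x_0\|_2^2\leq3N(\|x'\|_2^2+\|x_{11}\|_2^2)\leq3N\gamma_0^{-1}D_a(x).$$
Thus $\gamma(a)\geq\gamma_0/(6N)$.

Let $\rho$ be the tensor product of the normalized trace on $M_N(\bc)$ with a normal state $\rho_0$. Only the last group of operators contributes to $\rho([a,b])$. Its contribution is $2^{-1/2}N^{-1}\rho_0([a^0,b^0])$, where $b^0$ consists of the $(1,1)$ entries of the corresponding terms of $b$. Hence $|\rho([a,b])|\leq\sqrt2\|b\|/N$, and every solution of $[a,b]=1$ satisfies
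$$\|b\|\geq\frac N{\sqrt2}\geq\frac1{9\gamma(a)} .$$
By Corollary \ref{co2} the first inequality also shows that $\gamma(a)\to0$ as $N\to\infty$.
\end{ex}

\medskip
{\bf Problem.} What is the smallest constant that can replace $11$ in Corollary \ref{co2}?

\section{The case of other ideals}

For a compact operator $x$ with singular values $s_1\geq s_2\geq\cdots$ and for $t\geq0$ put
$$\sigma_t(x)=\sum_{r=1}^\infty(s_r-s_{r+1})\min\{r,t\}.$$
This is a concave function of $t$, and for integers $k$ it is the Ky Fan norm $s_1+\cdots+s_k$. Let $\J\subseteq\kh$ be a nonzero ideal of $\bh$ with a complete norm $\|\cdot\|_\J$. It is \emph{fully symmetric} if, whenever $x\in\J$ and a compact $y$ satisfy $\sigma_k(y)\leq\sigma_k(x)$ for all $k$, we have $y\in\J$ and $\|y\|_\J\leq\|x\|_\J$. Let $\phi(k)$ be the norm in $\J$ of a projection of rank $k$. Comparing $y\in\J$ with a multiple of such a projection gives
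\begin{equation}\label{41}\sigma_k(y)\leq\frac k{\phi(k)}\|y\|_\J .\end{equation}
Both $\phi(k)$ and $k/\phi(k)$ are nondecreasing, the latter by (\ref{41}).

We identify sequences with diagonal operators in a fixed orthonormal basis $(\xi_r)$. Let $s$ be a nonincreasing null sequence. We obtain $U_ns$ by replacing each term $s_r$ with $n$ terms equal to $s_r/n$, and $V_ns$ by replacing each consecutive block of $n$ terms with its average. Thus
\begin{equation}\label{42}\sigma_k(U_ns)=\sigma_{k/n}(s),\qquad\sigma_k(V_ns)=\frac1n\sigma_{nk}(s).\end{equation}
Let $u_n(\J)$ and $v_n(\J)$ be the suprema of $\|U_ns\|_\J$ and $\|V_ns\|_\J$ over all such $s$ in the unit ball of $\J$. By (\ref{42}) they are nonincreasing in $n$. The ideal has \emph{nontrivial Boyd indices} if both tend to $0$ (see \cite{B} and \cite[Section 2.b]{LT}). For the Schatten class ${\rm C}^p(\h)$ they equal $n^{1/p-1}$ and $n^{-1/p}$, so this condition means that $1<p<\infty$. The first two parts of the next theorem combine Theorem \ref{th1} with a form of Boyd's interpolation argument \cite{B}.

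\begin{theorem}\label{th3} Let $a$ be bistochastic and let $\J$ be a fully symmetric ideal. Then $\Psi_a$ is a contraction on $\J$, and the following hold.

(i) If there is an $a$-central state, then $\Psi_a-1$ is not invertible on $\J$.

(ii) If there is no $a$-central state and $\J$ has nontrivial Boyd indices, then $\Psi_a-1$ is invertible on $\J$.

(iii) Suppose that $\sum a_j^*a_j$ and $\sum a_ja_j^*$ converge in norm. Then $\Psi_a-1$ is invertible on $\J$ if and only if $A$ has no amenable trace and $\J$ has nontrivial Boyd indices.
\end{theorem}

\begin{proof} A compact operator $x$ with singular values $s=(s_r)$ is a norm convergent sum
\begin{equation}\label{43}x=\sum_r(s_r-s_{r+1})w_r,\end{equation}
where $w_r$ is a partial isometry of rank $r$. The map $\Psi_a$ is contractive on $\bh$, and also on $\trh$, where it is the preadjoint of $\Psi_{a^*}$. So it preserves $\kh$, and $\sigma_k(\Psi_a(w_r))\leq\min\{r,k\}$. By (\ref{43}), $\sigma_k(\Psi_a(x))\leq\sigma_k(x)$, so $\Psi_a$ is a contraction on $\J$. The same statements hold for
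$$\Lambda_N=2^{-N}(1+\Psi_a)^N .$$
By the spectral mapping theorem, the norm of $\Lambda_N$ on $\J$ tends to $0$ if $\Psi_a-1$ is invertible on $\J$, and equals $1$ for all $N$ otherwise.

Suppose that $\Psi_a-1$ is invertible on $\J$. Given $n$, choose $\Lambda=\Lambda_N$ of norm at most $1/n$ on $\J$. By (\ref{41}),
$$\sigma_k(\Lambda(w_r))\leq\frac{k\phi(r)}{n\phi(k)}\leq\frac{\max\{r,k\}}n .$$
Together with $\sigma_k(\Lambda(w_r))\leq\min\{r,k\}$ this gives
$$\sigma_k(\Lambda(w_r))\leq\min\{r,k/n\}+\min\{r/n,k\}.$$
By (\ref{42}) and (\ref{43}) it follows that $\sigma_k(\Lambda(x))\leq\sigma_k(U_ns+V_ns)$ for every compact $x$. So on any fully symmetric ideal $\mathcal I$ the norm of $\Lambda$ is at most $u_n(\mathcal I)+v_n(\mathcal I)$. Thus invertibility on one fully symmetric ideal implies invertibility on all those with nontrivial Boyd indices. Since $\hsh$ is among the latter, (i) and (ii) follow from Theorem \ref{th1}.

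Under the hypothesis of (iii), $A$ has an amenable trace exactly when $\Phi_a-1$ is not invertible \cite[Theorem 2.3]{M}. So it remains to show that invertibility on $\J$ forces the Boyd indices to be nontrivial. Keep $n$ and $\Lambda$ as above. In the definition of $\Lambda_N$ replace $\Psi_a$ by a sufficiently long partial sum of (\ref{1}). By norm convergence we obtain a map $\Lambda'(x)=\sum_{i=1}^me_i^*xe_i$ such that
$$\Lambda'(x)\leq\Lambda(x)\ \mbox{ for }x\geq0,\qquad\sum_ie_i^*e_i\geq\frac12,\qquad\sum_ie_ie_i^*\geq\frac12 .$$
Let $s$ be a nonincreasing null sequence with $\|s\|_\J\leq1$, and let $p_r$ be the projection onto the span of $\xi_1,\ldots,\xi_r$. The positive operator $\Lambda'(sp_r)\leq\Lambda(s)$ has rank at most $mr$ and trace at least $\sigma_r(s)/2$. Hence $\sigma_k(U_ms)\leq2\sigma_k(\Lambda(s))$ whenever $k$ is a multiple of $m$. Between consecutive multiples the left side is affine and the right side is concave, so the inequality holds for all $k$. Therefore $u_m(\J)\leq2/n$.

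Next let $s'=V_ms$. Choose projections $0=q_0\leq q_1\leq\cdots$ such that $q_r$ has rank $mr$ and its range contains $e_1\xi_r,\ldots,e_m\xi_r$. Put $y=\sum_rs'_r(q_r-q_{r-1})$. The function $k\mapsto\sigma_k(y)$ agrees with $\sigma_k(s)$ at the multiples of $m$ and is affine in between, so $\|y\|_\J\leq1$. Since $y\geq s'_rq_r$,
$$\inner{\Lambda(y)\xi_r}{\xi_r}\geq s'_r\sum_i\|e_i\xi_r\|^2\geq\frac{s'_r}2 .$$
Summing over $r\leq k$ gives $\sigma_k(s')\leq2\sigma_k(\Lambda(y))$, so $v_m(\J)\leq2/n$. As $n$ was arbitrary, $\J$ has nontrivial Boyd indices.
\end{proof}

As noted in \cite{M}, $\Psi_a-1$ is never invertible on $\trh$ or on $\kh$. Without norm convergence these are the only ideals that are excluded for all $a$, so the hypothesis in (iii) cannot be dropped.

\begin{ex} Let $\J$ be fully symmetric and different from $\kh$ and $\trh$. Then $\phi(k)\to\infty$, since otherwise (\ref{43}) would converge in $\J$ for every compact $x$. Also $k/\phi(k)\to\infty$, since otherwise (\ref{41}) would give $\J=\trh$. So there are integers $1\leq N_1<N_2<\cdots$ with
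\begin{equation}\label{44}\sum_{k=1}^\infty\left(\frac{\phi(N_k)}{\phi(N_{k+1})}+\frac{N_k\,\phi(N_{k+1})}{\phi(N_k)\,N_{k+1}}\right)<1 .\end{equation}
Let $P_k$ be mutually orthogonal projections of rank $N_k$ with sum $1$. Put $\alpha_0=0$ and $\alpha_k=N_k-\alpha_{k-1}$, so that $0<\alpha_k\leq N_k$ for $k\geq1$. The map
$$x\mapsto\sum_{k=1}^\infty\frac{\alpha_k}{N_kN_{k+1}}\big(\tr(P_{k+1}x)P_k+\tr(P_kx)P_{k+1}\big)$$
is normal, completely positive, unital and trace preserving. Hence it equals $\Psi_a$ for a bistochastic $a$. By (\ref{41}) its norm on $\J$ is at most the sum in (\ref{44}), so $\Psi_a-1$ is invertible on $\J$.
\end{ex}

Finally, the construction of fixed points in \cite[Corollary 3.1]{M} now works without norm convergence, and for every Schatten class with $1<p<\infty$.

\begin{co} Let $a$ be a bistochastic sequence with no $a$-central state, and let $\J$ be a fully symmetric ideal with nontrivial Boyd indices. If $y\in\bh$ and $\Psi_a(y)-y\in\J$, then $y+\J$ contains exactly one fixed point of $\Psi_a$. If $y\notin A'+\J$, this fixed point is not in $A'$.
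\end{co}

\begin{proof} For $z\in\J$, the operator $y+z$ is fixed if and only if $(1-\Psi_a)(z)=\Psi_a(y)-y$. By Theorem \ref{th3}(ii) this equation has exactly one solution in $\J$. If $y+z\in A'$, then $y\in A'+\J$.
\end{proof}

\end{document}
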